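# Cross-Composition Revisited: Kernelization Lower Bounds from a Longest Prefix

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the cross-composition theorem of Bodlaender, Jansen and Kratsch (STACS 2011): if an NP-hard set cross-composes into a parameterized problem with a polynomial kernel, then SAT has a weak distillation and NP ⊆ coNP/poly. The original proof obtains the collapse from a covering argument of Fortnow and Santhanam (STOC 2008). A recent alternative by Fomin and Golovach (2026) prunes the search tree of a formula using pigeonhole collisions.

Our proof of the collapse consists of one extremal choice and one union bound. It needs no pigeonhole argument, no greedy covering and no self-reducibility.

## 1 Introduction

How far can an instance of a hard problem be shrunk in polynomial time? Parameterized complexity measures the answer against a parameter $k$ of the instance. A problem has a *polynomial kernel* if every instance can be efficiently replaced by an equivalent one of size $k^{O(1)}$. Many fixed-parameter tractable problems appear to have no such kernel, and the standard evidence is that a kernel would compress the OR of many NP-hard questions into one short string.

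Bodlaender et al. [2] proposed this route to lower bounds. Fortnow and Santhanam [9] proved that such a compression for SAT, called a *weak distillation*, implies NP ⊆ coNP/poly, and hence a collapse of the polynomial hierarchy [13]. Bodlaender, Jansen and Kratsch [3] then brought the method into its familiar form, *cross-composition*. Their main theorem [3, Theorem 9] builds a weak distillation from a cross-composition and a kernel, and cites [9] for the collapse. The difficulty of the theorem lies in this last step.

Two short proofs of that step are closest to ours. Fortnow and Santhanam build their advice in rounds. Each round applies the pigeonhole principle to the $t$-tuples of NO-instances not yet covered, takes a $t$-th root to pass from tuples to instances, and removes the instances covered by a popular output. Fomin and Golovach [8] show by the pigeonhole principle that a long list of formulas has two sublists with the same output, which justifies deleting a formula. By alternating such deletions with branching on variables they obtain the stronger conclusion NP = coNP.

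Yuan [14, Appendix B] also uses collisions, together with advice built in rounds. Drucker [7] and Dell [5] treat the more general case of randomized compression by information-theoretic means.

**Our results.** We prove the full statement of [3, Theorem 9] from the definitions. The idea is to fix the inputs of the distillation from left to right to NO-instances, and to watch the set of outputs that remain possible. A nonempty set of fewer than $2^t$ outputs cannot be halved $t$ times and stay nonempty. So there is a prefix after which *every* NO-instance keeps more than half of the outputs possible. A few random outputs then serve as advice for all NO-instances at once.

Table 1 shows what is saved. The earlier proofs repeat a counting argument on a set or list that keeps changing, and must track its progress. Ours compares two cardinalities and samples from one fixed set. Since those proofs are already short, the gain is in structure more than in pages. We do not recover the conclusion NP = coNP of [8], which goes beyond the theorem considered here.

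| Proof | Key step | Iteration | Certificate for a NO-instance |
|---|---|---|---|
| Fortnow–Santhanam [9] | pigeonhole on tuples, $t$-th root | greedy covering | one tuple, checked against advice |
| Fomin–Golovach [8] | pigeonhole on sublists, deletion rule | self-reduction with an inner deletion loop | polynomially many collisions |
| Lemma 7 | longest prefix, union bound | none | one tuple, checked against advice |

**Table 1** Three ways of deriving a collapse from a weak distillation.

Our contribution is the way the advice is found, which to our knowledge has not been used for this theorem. The distillation is the construction of [3], proved again here, and the verifier is that of [9]. Turning random samples into advice is Adleman's argument [1]. Drucker [7] also obtains advice by sparsifying a distribution, which he gets from the minimax theorem.

The choice of the prefix has relatives in other areas. Shrinking a set of candidates by well-chosen inputs is familiar from learning theory [12, 4] and is related to the anti-checkers of Lipton and Young [11]. Reasoning from a sequence that cannot be extended recalls Kadin's easy-hard argument [10].

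**Organization.** Section 2 fixes notation. Section 3 recalls cross-composition and contains the whole proof. Section 4, which the main theorem does not need, adapts the argument to longer outputs and co-nondeterministic algorithms.

## 2 Preliminaries

Logarithms are binary. Polynomials used as bounds have nonnegative integer coefficients, so they are nondecreasing. The symbol $\Sigma$ stands for a finite alphabet, which may depend on the problem. We fix an integer $c$ such that every alphabet involved has fewer than $2^c$ letters. Padding with a blank symbol shows that

$$\text{each alphabet has at most } 2^{cm} \text{ strings of length at most } m. \tag{1}$$

For a sequence $\sigma$ of strings, $|\sigma|$ is its number of entries, and $\sigma x$ is the sequence with the string $x$ appended as a new entry. The *total length* of a sequence is the sum of the lengths of its entries, where an empty string counts as one symbol.

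A set $A$ belongs to coNP/poly if there are a nondeterministic polynomial-time algorithm $V$ and advice strings $a_n$ of length polynomial in $n$ such that $V$ accepts $(x,a_{|x|})$ exactly when $x\notin A$.

▶ **Definition 1.** A *parameterized problem* is a set $Q\subseteq\Sigma^*\times\mathbb N$. A *polynomial kernel* for $Q$ maps each pair $(x,k)$, in time polynomial in $|x|+k$, to a pair $(x',k')$ such that $(x,k)\in Q\Leftrightarrow(x',k')\in Q$ and both $|x'|$ and $k'$ are polynomially bounded in $k$.

▶ **Definition 2.** The *unparameterized version* of $Q$ is $\tilde Q:=\{x\#1^k\mid (x,k)\in Q\}$, where $\#$ is a fresh letter. For a set $B$ of strings, $\mathrm{OR}(B)$ is the set of tuples with at least one entry in $B$.

## 3 Cross-Composition

### 3.1 The Definitions

We recall the notions that occur in the hypothesis and in the conclusion of the theorem.

▶ **Definition 3** ([3]). A *polynomial equivalence relation* is an equivalence relation $\mathcal R$ on $\Sigma^*$ that is decidable in polynomial time, and for which the number of classes meeting a finite set of strings is polynomially bounded in the length of the longest of these strings.

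▶ **Definition 4** ([3]). A set $L\subseteq\Sigma^*$ *cross-composes* into a parameterized problem $Q$ if, for some polynomial equivalence relation $\mathcal R$, an algorithm maps any $\mathcal R$-equivalent strings $x_1,\dots,x_t$, in time polynomial in their total length, to a pair $(x^*,k^*)$ such that:

1. $(x^*,k^*)\in Q$ exactly when some $x_i$ lies in $L$;
2. $k^*$ is polynomially bounded in $\max_i|x_i|+\log t$.

▶ **Definition 5** ([2, 9]). A *weak distillation* of a set $A$ into a set $B$ is an algorithm that maps any strings $x_1,\dots,x_t$, in time polynomial in their total length, to a string $y$ such that:

1. $y\in B$ exactly when some $x_i$ lies in $A$;
2. $|y|$ is polynomially bounded in $\max_i|x_i|$.

Nothing is assumed about the complexity of $B$.

### 3.2 How a Longest Prefix Implies Lower Bounds

The first lemma is the routine part. Like [8, Lemma 6], it is stated for source problems other than SAT as well, at no extra cost.

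▶ **Lemma 6** ([3]). *Suppose that $L$ cross-composes into $Q$ and that $Q$ has a polynomial kernel. Then every set $A$ with a Karp reduction to $L$ has a weak distillation into $\mathrm{OR}(\tilde Q)$.*

**Proof.** Let $g$ be the reduction, and let $q$ be a polynomial with $|g(x)|\le q(|x|)$. Given $x_1,\dots,x_t$ of maximum length $m$, form the set $W:=\{g(x_1),\dots,g(x_t)\}$, without repetitions. Split it into its $\mathcal R$-classes $W_1,\dots,W_r$ by pairwise tests. For each $j$, compose the strings of $W_j$, apply the kernel, and write the resulting pair $(x',k')$ as the string $z_j:=x'\#1^{k'}$. Output $(z_1,\dots,z_r)$.

We have $z_j\in\tilde Q$ exactly when $W_j$ meets $L$. Hence the output lies in $\mathrm{OR}(\tilde Q)$ exactly when some $x_i$ lies in $A$.

The strings in $W$ have length at most $q(m)$. So $r$ is polynomially bounded in $m$ by Definition 3, and $\log|W_j|\le c\,q(m)$ by (1). The parameter of each composed instance is therefore polynomially bounded in $m$, and by Definition 1 so is each $|z_j|$. This bounds the length of the output. It also shows that the calls to the kernel, like all other steps, take time polynomial in the total length of the input. ◀

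The second lemma is the theorem of Fortnow and Santhanam [9], for which we give the new proof.

▶ **Lemma 7.** *If a set $A\subseteq\Sigma^*$ has a weak distillation into some set $B$, then $A\in\mathrm{coNP/poly}$.*

**Proof.** Let $f$ be the distillation, and let the polynomial $p$ bound its output length. Fix an input length $n$, and let $N:=\Sigma^n\setminus A$ be the set of NO-instances of that length. Put $t:=c\,p(n)+1$. By (1), $f$ takes fewer than $2^t$ values on $N^t$. We assume $N\neq\emptyset$, since otherwise the verifier below works with an empty advice list.

*The prefix.* For a sequence $\sigma$ of at most $t$ elements of $N$, with repetitions allowed, let

$$Y(\sigma):=\{f(\tau)\mid \tau\in N^t \text{ begins with } \sigma\}.$$

Choose a longest $\sigma$ such that

$$|Y(\sigma)|<2^{\,t-|\sigma|}. \tag{2}$$

The empty sequence satisfies (2). No sequence of length $t$ does, since (2) would then read $1<1$. Thus $\sigma$ exists and $|\sigma|<t$. For every $x\in N$ the longer sequence $\sigma x$ violates (2), so the subset $Y(\sigma x)$ of $Y(\sigma)$ has size

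$$|Y(\sigma x)|\;\ge\;2^{\,t-|\sigma|-1}\;>\;\tfrac12\,|Y(\sigma)|. \tag{3}$$

*The advice.* Draw $cn+1$ elements of $Y(\sigma)$ uniformly and independently. For each $x\in N$, the probability that they all miss $Y(\sigma x)$ is less than $2^{-(cn+1)}$ by (3). Since $|N|\le 2^{cn}$, the union bound gives a list $H$ of $cn+1$ elements of $Y(\sigma)$ that meets $Y(\sigma x)$ for every $x\in N$. This list is the advice. Each of its entries has length at most $p(n)$.

*The verifier.* Given $x\in\Sigma^n$, guess a tuple $\tau\in(\Sigma^n)^t$ that has $x$ as an entry, and accept if $f(\tau)\in H$. This takes polynomial time.

If $x\notin A$, then $H$ meets $Y(\sigma x)$, so some tuple beginning with $\sigma x$ is accepted. If $x\in A$, then $f(\tau)\in B$ for every guess $\tau$. But the entries of $H$ are values of $f$ on $N^t$ and thus lie outside $B$, so no guess is accepted. ◀

▶ **Theorem 8** ([3, Theorem 9]). *Suppose that $L$ is NP-hard under Karp reductions and cross-composes into a parameterized problem $Q$ that has a polynomial kernel. Then* SAT *has a weak distillation into $\mathrm{OR}(\tilde Q)$, and $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

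**Proof.** Every $A\in\mathrm{NP}$, and SAT in particular, has a Karp reduction to $L$. By Lemma 6 it has a weak distillation into $\mathrm{OR}(\tilde Q)$, and by Lemma 7 it lies in coNP/poly. ◀

▶ **Corollary 9.** *If $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, then no parameterized problem into which an NP-hard set cross-composes has a polynomial kernel.* ◀

The proof of Lemma 6 never uses that the kernel maps $Q$ to itself. Corollary 9 therefore also excludes compression to polynomial size into any other problem. If $L$ is not assumed NP-hard, taking $A=L$ in the two lemmas still gives $L\in\mathrm{coNP/poly}$.

## 4 A Further Result Based on Longest Prefixes

Dell and van Melkebeek [6] showed that Lemma 7 remains true for co-nondeterministic algorithms and outputs of $O(t\log t)$ bits. We obtain this case of their complementary witness lemma by changing the base in (2).

▶ **Theorem 10** (cf. [6]). *Let $A$ and $B$ be sets, let $t=t(n)\ge2$ be a polynomial, and let $d$ be a positive integer. Suppose that a nondeterministic polynomial-time algorithm, given $\tau\in(\Sigma^n)^t$, outputs at most $d\,t\log t$ bits on each computation path. Suppose also that some path outputs a string outside $B$ exactly when no entry of $\tau$ lies in $A$. Then $A\in\mathrm{coNP/poly}$.*

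**Proof.** Fix $n$ and assume as before that $N:=\Sigma^n\setminus A$ is nonempty. Put $b:=2t^d$. The number of possible outputs is less than $2^{d\,t\log t+1}\le b^t$. Let $Y(\sigma)$ consist of the strings outside $B$ that are output on some path for some $\tau\in N^t$ beginning with $\sigma$. This set is nonempty for every sequence $\sigma$ of at most $t$ elements of $N$.

Choose a longest $\sigma$ with $|Y(\sigma)|<b^{\,t-|\sigma|}$. Then $|\sigma|<t$, and $|Y(\sigma x)|>|Y(\sigma)|/b$ for every $x\in N$. The probability that $b(cn+1)$ independent uniform samples from $Y(\sigma)$ all miss $Y(\sigma x)$ is at most

$$(1-1/b)^{b(cn+1)}<2^{-(cn+1)}.$$

So some list $H$ of that many elements of $Y(\sigma)$ meets every $Y(\sigma x)$, and we take it as advice.

On input $x$, the verifier guesses a tuple in $(\Sigma^n)^t$ containing $x$ together with a computation path, and accepts if the output is in $H$. Every $x\in N$ is accepted by the choice of $H$. No $x\in A$ is accepted, because $H$ is disjoint from $B$. ◀

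## 5 Conclusions

We have derived the cross-composition theorem from the choice of a longest sequence satisfying inequality (2). The argument is dual to that of Fortnow and Santhanam. They show that for every set of NO-instances, some output certifies half of that set, and so they must argue again each time the set shrinks. We exhibit one set of outputs such that every NO-instance is certified by more than half of them. With the quantifiers in this order, all the advice can be drawn at once.
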